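\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fd}{\mathfrak{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\title{Optimal Fourier decay and $L^p$ Sobolev smoothing for weighted hypersurface measures in $\R^3$, up to the exponent $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study measures on real analytic hypersurfaces in $\R^3$ whose density is a product of real powers of analytic functions, cut off to a semianalytic set. Greenblatt recently found their Fourier decay rate when it is below $\frac13$, under an extra integrability condition on the density. We determine the rate, with its logarithmic factor, whenever it is below $\frac12$, with no extra condition. For every $1<p<\infty$ we also determine the supremal amount of $L^p$ Sobolev smoothing whenever it is below $\min(\frac1p,1-\frac1p)$. The answers involve osculating planes of curves on the surface. Greenblatt's formula for the decay rate can fail above $\frac13$, even for bounded densities.
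\end{abstract}

\section{Background and theorem statements}

\subsection{Overview}

Let $f(x,y)$ be real analytic near the origin and not identically zero, with $f(0,0)=0$ and $\nabla f(0,0)=0$. Denote its graph by $S$. Take finitely many real analytic functions $q_j$ and $h_j$, none identically zero, and real numbers $\gamma_j$. Let $E$ be the set where all the $q_j$ are positive, and put
\[ w(x,y)=\chi_E(x,y)\prod_j |h_j(x,y)|^{\gamma_j},\qquad d\nu=w\,dx\,dy. \tag{1.1}\]
We assume that the origin is in the closure of $E$ and that $w$ is integrable near the origin. Given a $C^1$ function $\alpha$ supported in a small disk $D$ centered at the origin, define a measure $\mu$ on $S$ and an operator $T$ by
\[ \int g\,d\mu=\int g(x,y,f(x,y))\,\alpha(x,y)\,d\nu,\qquad Tg=g*\mu. \tag{1.2}\]

This is the setting of Greenblatt's paper [G1]. His results are stated in terms of the pair $(\eta,l_0)$, with $\eta>0$ and $l_0\in\{0,1\}$, such that for small $D$
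\[ \nu(\{(x,y)\in D:|f(x,y)|<\epsilon\})\sim \epsilon^{\eta}|\ln\epsilon|^{l_0}\qquad(\epsilon\to0). \tag{1.3}\]
He calls $w$ \emph{compatible} with $f$ if $w\in L^r(D)$ for some $r$ with $1-\frac1r>\min(\eta,\frac13)$. For compatible weights he proves that $\hat\mu$ decays with exponent $\min(\eta,\frac13)$, up to logarithms. He also proves that for $p\ge2$, $T$ maps $L^p$ to $L^p_s$ when $s<\min(\eta,\frac{2}{3p})$. He leaves open whether compatibility can give an exponent above $\frac13$.

Here we drop the compatibility condition and find the optimal exponents for each individual weight. For Fourier decay we do so in the whole range below $\frac12$. For Sobolev smoothing we do so throughout the triangle with vertices $(0,0)$, $(\frac12,\frac12)$, $(1,0)$ in the $(\frac1p,s)$ plane. This also answers the question in [G1]. If $\eta>\frac13$, compatibility always gives an exponent strictly above $\frac13$, but it need not give $\eta$. Theorem 1.3 gives the best possible lower bound for our exponents in terms of $\eta$ and $r$.

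As in [G1], we resolve singularities and then work on curved dyadic rectangles. Over most rectangles the rescaled surface has Fourier decay of order $\frac12$. Over the others it is a thin strip around a curve with nonvanishing torsion. The main step is to find the frequency at which such a strip stops behaving like a curve. This frequency depends on the angle between the tangent plane of $S$ and the osculating plane of the curve. We interpolate the resulting $L^2$ bound with an $L^4$ bound coming from the work of Pramanik and Seeger [PrSe] and Bourgain and Demeter [BoD]. Matching lower bounds come from the positivity of $\mu$.

For smooth densities, the optimal Fourier decay follows from the work of Varchenko [V] and Karpushkin [K1][K2]; see Ikromov and M\"uller [IM] for smooth $f$. For such densities $T$ maps $L^p$ to $L^p_s$ when $s<\min(\eta,\frac1p,1-\frac1p)$ by [G4], and related smoothing theorems are in [G5][G6]. Earlier results on weighted oscillatory integrals include [PrY][G2][G3]. For nondegenerate curves in $\R^3$ and $p\geq 2$, the supremal Sobolev exponent is $\min(\frac1p,\frac16+\frac1{3p})$; see [OSm][PrSe][BoD], and [BeGuHSe][KoLO] for higher dimensions. The stationary set method [BaGuZhZo] bounds oscillatory integrals with semialgebraic phase by the largest measure of a slab. Our decay theorem follows the same principle, and it identifies the slabs that matter.

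\subsection{Motivation for the optimal exponents}

Suppose $\mu\ge0$ and $\hat\mu$ decays with exponent $s<1$. Then every slab of width $\epsilon$ has measure $O(\epsilon^s)$. The number $\eta$ accounts only for slabs around the tangent plane at the origin. To find the other heavy slabs, we look at thin neighborhoods of curves.

By an \emph{arc} we mean a curve $y=k(x)$, with $x>0$ small, where $k$ is a real convergent power series in some $x^{1/n}$ and $k(x)=O(x)$. We allow one of the eight maps $(x,y)\mapsto(\pm x,\pm y),(\pm y,\pm x)$ to be applied to all the data first. A \emph{cusp} is a pair $(k,M)$ consisting of an arc and a real number $M\ge1$. Its piece at scale $t$ and its \emph{mass exponent} are
\[ \Omega_t=\{(x,k(x)+y):t<x<2t,\ |y|<t^M\},\qquad \fm=\liminf_{t\to0}\frac{\ln\nu(\Omega_t)}{\ln t}\in[0,\infty]. \tag{1.4}\]

For a series $g=\sum g_{ij}x^iy^j$ let $o_M(g)=\min\{i+Mj:g_{ij}\ne0\}$, with $o_M(0)=\infty$. Write
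\[ F(x,y)=f(x,k(x)+y)=F_0(x)+yF_1(x)+G(x,y), \tag{1.5}\]
where $G$ is divisible by $y^2$. Put $K(x)=k(x)-k'(0)x-cF_0(x)$. Here $c=0$ unless $k(x)-k'(0)x$ and $F_0(x)$ vanish to the same finite order, in which case $c$ is chosen to cancel the leading term. Let $a\in(1,\infty]$ and $b\in[2,\infty]$ be the orders of vanishing of $K$ and $F_0$. If they are finite, they are different.

Define the \emph{width exponent} of the cusp by
\[ \fw=\max\big(\min(a,M),\,o_M(F)\big). \tag{1.6}\]
Define its \emph{thinness exponent} by
\[ \fd=\begin{cases}0&\text{if }a=\infty\text{ or }b=\infty,\\ (M-a)_+&\text{if }b<a<\infty,\\ \min\big(o_M(yA)-b,\ \tfrac32(o_M(yF_1)-b),\ o_M(G)-b\big)_+&\text{if }a<b<\infty,\end{cases} \tag{1.7}\]
where $A=F_1-F_0''/k''$. Both exponents are finite. The function $A$ vanishes where the osculating plane of the lifted arc is tangent to $S$.

We will see that the part of $S$ above $\Omega_t$ lies in a slab of width $O(t^{\fw})$. It can also be cut into about $t^{-\fd/3}$ pieces, each lying in a slab of width $O(t^{\fw+\fd})$. When $\fd>0$, these thinner slabs surround osculating planes. So we expect the restrictions $s\fw\le\fm$ and $s(\fw+\fd)\le\fm+\frac13\fd$. On $L^p$ with $p>2$ the pieces can reinforce one another, and $\frac13$ is replaced by a smaller number.

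\begin{definition}
For $2\le p<\infty$ let $\kappa_p=\frac16+\frac1{3p}$, and let
\[ \sigma_p=\inf_{(k,M)}\ \min\Big(\frac{\fm}{\fw},\ \frac{\fm+\kappa_p\fd}{\fw+\fd}\Big),\qquad \sigma=\sigma_2. \tag{1.8}\]
Put $l=1$ if there is a plane $\Pi$ through the origin such that, for every small $D$,
\[ \liminf_{\epsilon\to0}\ \frac{\nu(\{(x,y)\in D:\operatorname{dist}((x,y,f(x,y)),\Pi)<\epsilon\})}{\epsilon^{\sigma}|\ln\epsilon|}>0. \]
Otherwise put $l=0$.
\end{definition}

In the range we consider, $\sigma_p$ is found by a finite computation. In section 3 we define a number $\sigma_p^0>0$ from the Newton polygons of the data along finitely many arcs. It is the minimum of finitely many affine functions of $\frac1p$. In section 6 we show that
\[ \min(\sigma_p,\tfrac1p)=\min(\sigma_p^0,\tfrac1p). \tag{1.9}\]

\subsection{Theorem statements}

The first two theorems hold for every integrable weight of the form $(1.1)$.

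\begin{theorem}
If $D$ is sufficiently small, the following hold.
\begin{enumerate}
\item For $|\lambda|\ge2$ we have
\begin{align*}
|\hat\mu(\lambda)|&\le C|\lambda|^{-\sigma}(\ln|\lambda|)^l&&\text{if }\sigma<\tfrac12, \tag{1.10a}\\
|\hat\mu(\lambda)|&\le C|\lambda|^{-\frac12}(\ln|\lambda|)^2&&\text{if }\sigma=\tfrac12, \tag{1.10b}\\
|\hat\mu(\lambda)|&\le C|\lambda|^{-\frac12}&&\text{if }\sigma>\tfrac12. \tag{1.10c}
\end{align*}
\item Suppose $\alpha\ge0$, $\alpha(0,0)>0$ and $\sigma<1$. Then $\hat\mu(\lambda)$ is not $O(|\lambda|^{-s})$ for any $s>\sigma$. If $l=1$, it is not $o(|\lambda|^{-\sigma}\ln|\lambda|)$.
\end{enumerate}
\end{theorem}

\begin{theorem}
If $D$ is sufficiently small, the following hold for every $2\le p<\infty$ and its conjugate exponent $p'$.
\begin{enumerate}
\item If $s<\min(\sigma_p,\frac1p)$, then $T$ is bounded from $L^p(\R^3)$ to $L^p_s(\R^3)$ and from $L^{p'}(\R^3)$ to $L^{p'}_s(\R^3)$.
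\item Suppose $\alpha\ge0$ and $\alpha(0,0)>0$. If either of these bounds holds for some $s<1$, then $s\le\sigma_p$.
\end{enumerate}
\end{theorem}

So for such $\alpha$, the part of the boundedness region inside the open triangle with vertices $(0,0)$, $(\frac12,\frac12)$, $(1,0)$ is an explicit polygon, up to boundary points. We do not decide boundary points with $p\ne2$, and we do not claim that the logarithm in $(1.10b)$ is sharp.

The third theorem describes what can be said using only the quantities of [G1].

\begin{theorem}
Suppose $w\in L^r(D)$ with $1<r\le\infty$, and let $\theta=1-\frac1r$.
\begin{enumerate}
\item For $2\le p<\infty$,
\[ \min\Big(\eta,\ \theta,\ \eta\,\frac{2\theta+3\kappa_p}{2\theta+3\eta}\Big)\le\sigma_p\le\eta. \tag{1.11}\]
If $\eta\le\frac13$ and $\theta>\eta$, then $(\sigma,l)=(\eta,l_0)$.
\item For all $\eta>0$, $r$ and $p$, the left side of $(1.11)$ is the infimum of $\sigma_p$ over all $f$ and $w$ with this value of $\eta$ and with $w\in L^r$ near the origin.
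\end{enumerate}
\end{theorem}

We now compare with [G1], assuming $w$ is compatible. Note that the last entry of the minimum in $(1.11)$ is a weighted mean of $\eta$ and $\kappa_p$.

If $\eta<\frac13$, we recover the decay estimate of [G1]. If $\eta=\frac13$, we remove its extra logarithm. If $\eta>\frac13$, then $\sigma>\frac13$. For bounded weights with $\eta>\frac13$, the optimal general bound is $\sigma\ge\frac{3\eta}{3\eta+2}$.

Also, $T$ maps $L^p$ to $L^p_s$ whenever $p\ge2$ and $s<\min(\eta,\kappa_p,\frac1p)$. Since $\min(\kappa_p,\frac1p)>\frac2{3p}$ for $p>2$, this strictly enlarges the region of [G1] for every compatible weight. When $\eta\le\frac14$, it is the whole trapezoid obtained in [G4] for smooth densities.

\subsection{Examples}

The values in the first two examples are computed in section 7. We take $\alpha\ge0$ with $\alpha(0,0)>0$.

\medskip
\noindent{\bf Example 1.} Let $f=x^6y-\frac{27}{28}x^8$, and let $w$ be the characteristic function of the set $\{x>0,\ x^2<y<x^2+x^3\}$. Then $\eta=\frac12$, but the optimal decay exponent is $\frac9{19}$. The loss comes from the curve above $y=x^2$, whose osculating planes are all tangent to $S$.

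\medskip
\noindent{\bf Example 2.} Let $f=x^2$, and let $w=x^{\gamma}(y-x^3)^{\beta-1}$ on $E=\{x>0,\ x^3<y<2x^3\}$, where $\gamma\ge0$ and $0<\beta<\frac16$. This incompatible weight is used in [G1] to explain the exponent $\frac13$. Its optimal decay exponent is exactly $\frac13+\beta$. Its supremal $L^p$ smoothing is $\kappa_p+\beta$ whenever this number is less than $\frac1p$.

\medskip
\noindent{\bf Example 3.} Let $f=x^2$ and $w=|x|$. Then $\eta=\theta=1$, so $\sigma\ge\frac35$. For small $x_0\ne0$, the slab of width $\epsilon$ around the tangent plane above $(x_0,0)$ has measure at least a constant times $\epsilon^{1/2}$. By $(5.2)$ below, the exponent $\frac12$ in $(1.10c)$ cannot be increased.

\section{Van der Corput lemmas and averages over curves}

We write $X\lesssim X'$ if $X\le CX'$ with $C$ independent of the frequencies and scales involved, and $X\sim X'$ if $X\lesssim X'\lesssim X$. The first lemma is classical; see p.~334 of [S].

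\begin{lemma}
Let $n\ge2$. Suppose $P$ is real and smooth on a bounded interval $I$, with $|P^{(n)}|\ge\Lambda>0$. Then for $\psi\in C^1(I)$,
\[ \Big|\int_Ie^{iP}\psi\Big|\le C_n\Lambda^{-\frac1n}\Big(\sup_I|\psi|+\int_I|\psi'|\Big). \]
\end{lemma}

The next lemma is a standard consequence.

\begin{lemma}
Let $U\subset\R^2$ be an open rectangle of diameter at most $B$, and let $\psi\in C^1_c(U)$. Let $Q$ be real and smooth on $U$, with second and third derivatives bounded by $B$. If $|\nabla Q|+|\nabla^2Q|\ge B^{-1}$ on the support of $\psi$, then
\[ \Big|\int e^{i\Lambda Q}\psi\Big|\le C_B\|\psi\|_{C^1}|\Lambda|^{-\frac12}. \]
\end{lemma}

\begin{proof}
We may assume $|\Lambda|\ge1$. Use a partition of unity subordinate to disks whose radius is small in terms of $B$. On the part in $U$ of any disk meeting the support of $\psi$, some fixed directional derivative of $Q$ of order one or two is bounded below in absolute value. In the first case integrate by parts once in that direction. In the second apply Lemma 2.1 in that direction.
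\end{proof}

We also use the following theorem. It is the nondegenerate case of Theorem 1.1 of [PrSe], with the range of $p$ supplied by the cone decoupling theorem of [BoD]. The dependence of the constant on the curve is recorded in section 3 of [PrSe].

\begin{theorem}
Let $I$ be a compact interval and let $\chi$ be smooth and supported in its interior. Let $\Gamma:I\to\R^3$ be smooth, with $\sum_{i=1}^5|\Gamma^{(i)}|\le B$ and $|\det(\Gamma',\Gamma'',\Gamma''')|\ge B^{-1}$. Then for $4<p<\infty$ the operator
\[ \mathcal A_\chi g(z)=\int g(z-\Gamma(u))\chi(u)\,du \]
maps $L^p(\R^3)$ to $L^p_{1/p}(\R^3)$, with norm bounded in terms of $p$, $B$, $I$ and $\chi$.
\end{theorem}

Our densities are only $C^1$. We handle this with a Fourier series argument like the one in section 2 of [BeGuHSe].

\begin{corollary}
Suppose in addition that $I=[\frac14,4]$ and $\Gamma_1(u)=u$. If $\psi\in C^1$ is supported in $[\frac12,2]$ and $0\le s<\frac14$, then $\|\mathcal A_\psi\|_{L^4\to L^4_s}\le C_{B,s}\|\psi\|_{C^1}$.
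\end{corollary}

\begin{proof}
Fix $\chi$ equal to $1$ on $[\frac12,2]$. Interpolating Theorem 2.3 for $p$ near $4$ with the trivial $L^2$ bound shows that $\mathcal A_\chi$ maps $L^4$ to $L^4_s$. Write $\psi(u)=\chi(u)\sum_nc_ne^{inu}$, where $\sum(1+n^2)|c_n|^2\lesssim\|\psi\|_{C^1}^2$. Then
\[ \mathcal A_\psi g=\sum_nc_ne^{inz_1}\mathcal A_\chi(e^{-inz_1}g). \]
Multiplication by $e^{inz_1}$ has norm $O((1+|n|)^s)$ on $L^4_s$. By the Cauchy--Schwarz inequality, $\sum|c_n|(1+|n|)^s\lesssim\|\psi\|_{C^1}$.
\end{proof}

\section{Resolution of singularities in two dimensions}

Let $g=\sum g_{ij}x^iy^j$ be a convergent power series in $x^{1/n}$ and $y$. For $0<x,y\le1$ put
\[ g^*(x,y)=\max\{x^iy^j:g_{ij}\ne0\},\qquad 0^*=0. \]
Then $g^*(t,t^M)=t^{o_M(g)}$ for all $M>0$, and hence $(g_1g_2)^*=g_1^*g_2^*$.

Only finitely many exponents of $g$ are minimal in the coordinatewise order, and $g$ is a sum of the corresponding monomials times convergent series. So $g^*$ is a maximum of finitely many monomials. Moreover, for any fixed $C_1$ and all small $t,\delta>0$,
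\[ |\partial_u^i\partial_v^j[g(tu,\delta v)]|\le C_{ij}\,g^*(t,\delta)\qquad(\tfrac14\le u\le4,\ |v|\le C_1). \tag{3.1}\]

A \emph{horn} is a set $H=\{(x,k(x)+y):0<x<x_0,\ 0<y<d(x)\}$. Here $k$ is an arc, and $d(x)=d_0x^{M_0}+\cdots$ is a real convergent Puiseux series with $d_0>0$ and $M_0\ge1$. We use $(x,y)$ as coordinates on $H$. The following decomposition by Puiseux roots is of the kind used by Phong and Stein [PS] and in [G1]. We prove it in the form we need, with smooth cutoffs.

\begin{lemma}
Let $S_1,\dots,S_J$ be real analytic near the origin, none identically zero. There are finitely many horns $H$, and functions $0\le\psi_H\le1$ vanishing off $H$, such that $\sum\psi_H=1$ almost everywhere near the origin and the following hold in the coordinates of each horn.
\begin{enumerate}
\item $\psi_H$ is smooth on $H$ and vanishes for $y\ge\frac89d(x)$, and $|x\partial_x\psi_H|+|y\partial_y\psi_H|\lesssim1$.
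\item Each $g(x,y)=S_j(x,k(x)+y)$ satisfies $|g|\sim g^*$ on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth partition of unity that is homogeneous of degree zero. By symmetry it suffices to split one such function $\psi_0$, supported in $\{|y|<2x\}$. By the theorems of Weierstrass and Puiseux, for small $x>0$ each $S_j$ is the product of a unit, a power of $x$, and finitely many factors $y-y_i(x)$. The $y_i$ are complex Puiseux series vanishing at $0$.

Consider the series $-2x$ and $2x$, together with those $\operatorname{Re}y_i$ that lie between them for small $x$. List the distinct ones in increasing order. Let $k<\tilde k$ be consecutive, and put $\Delta=\tilde k-k$. Use the horn above $k$ with $d=\frac34\Delta$, and let
\[ \psi_H=\psi_0(x,k(x)+y)\,\chi(y/\Delta(x)). \]
Here $0\le\chi\le1$ is smooth, $\chi(u)=0$ for $u\ge\frac23$, and $\chi(u)+\chi(1-u)=1$. After reflecting in the $x$ axis, use the analogous horn below $\tilde k$. These cutoffs add up to $\psi_0$ almost everywhere, and they satisfy part 1.

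For small $x$, each root satisfies $\operatorname{Re}y_i\le k$ or $\operatorname{Re}y_i\ge k+\Delta$. So for $0<y<\frac34\Delta$,
\[ |y+k(x)-y_i(x)|\sim y+|k(x)-y_i(x)|\sim(y+k-y_i)^*. \]
Multiplying these relations gives part 2.
\end{proof}

We apply the lemma to $f$, the $q_j$, the $h_j$, and whichever of $f_{xx}$ and $f_{yy}$ are not identically zero. Each $q_j$ has constant sign on each horn. So each horn lies in $E$ or is disjoint from it, and we keep only those in $E$.

\medskip
\noindent{\bf Quantities attached to an arc.} Fix any arc $k$. For $0<t<1$ and $\delta=t^M$ with $M\ge1$, put
\[ Y=\max(\delta,t^a),\qquad Z=F^*(t,\delta),\qquad W=\min(Y,Z)=t^{\fw},\qquad\rho=t^{\fd}, \tag{3.2}\]
where $t^\infty=0$. Note that $W\le Y\le t$. Every monomial of $F$ has total degree at least $2$, so
\[ (F-F_0)^*(t,\delta)\le t\delta. \tag{3.3}\]
When working with $k$, we make the linear change of variables $(x,y,z)\mapsto(x,y-k'(0)x-cz,z)$ in $\R^3$. This affects our estimates only by constants. The point of $S$ above $(x,k(x)+y)$ becomes
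\[ \big(x,\ K(x)+y-c(F-F_0)(x,y),\ F(x,y)\big). \tag{3.4}\]
For $x\sim t$ and $|y|\lesssim\delta$, its last two coordinates are $O(Y)$ and $O(Z)$.

\medskip
\noindent{\bf Quantities attached to a horn.} Now let $k$ be the arc of a horn $H\subset E$, and let $\tilde h_j(x,y)=h_j(x,k(x)+y)$. On $H$ the weight $w$ is comparable to $w^*=\prod(\tilde h_j^*)^{\gamma_j}$. By $(3.1)$ we also have $|x\partial_xw|+|y\partial_yw|\lesssim w^*$. For $M\ge M_0$ put
\[ m=t\delta\,w^*(t,\delta)=t^{\fm_H},\qquad\fm_H=1+M+\sum_j\gamma_j\,o_M(\tilde h_j). \tag{3.5}\]
Define
\[ \sigma_p^0=\min_H\ \inf_{M\ge M_0}\ \min\Big(\frac{\fm_H}{\fw},\ \frac{\fm_H+\kappa_p\fd}{\fw+\fd}\Big). \tag{3.6}\]
For $M\ge M_0$, the set $\Omega_t\cap H$ contains a region of area $\sim t^{1+M}$ on which $y\sim t^M$. Hence $\fm\le\fm_H$, and so $\sigma_p\le\sigma_p^0<\infty$.

Split $[M_0,\infty)$ into finitely many intervals on which $\fm_H$, $\fw$ and $\fd$ are affine in $M$. On each interval the quotients in $(3.6)$ are monotone. So only the endpoints and the limit $M\to\infty$ have to be examined. In particular $\sigma_p^0$ is a minimum of finitely many affine functions of $\frac1p$.

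In the variables $X=(-\ln t,-\ln\delta)$, the closure of the region $M\ge M_0$ is a cone $\mathcal C$. It is a finite union of subcones on which $\ln m$, $\ln Y$ and $\ln Z$ are linear. A fixed translation of $X$ changes $m$, $Y$ and $Z$ by bounded factors. So the integrability of $w$ gives $\int_{\mathcal C}m\,dX<\infty$. This forces $\ln m<0$ on the edges of each subcone. Therefore
\[ m\le\delta^{c_1}\quad\text{for some }c_1>0. \tag{3.7}\]
Since $\fw+\fd\lesssim M$, it follows that $\sigma_p^0>0$. By $(3.6)$,
\[ m\le W^s\rho^{(s-\kappa_p)_+}\qquad(0\le s\le\sigma_p^0). \tag{3.8}\]

\medskip
\noindent{\bf Dyadic rectangles.} A \emph{rectangle} $R$ of $H$ is specified by $t=2^{-j}$ and $\delta=2^{-n}t^{M_0}$, where $n\ge0$ and $j\ge j_0$ are integers. The large number $j_0$ will be chosen in section 4. Take $(3.8)$ with exponent $\sigma_p^0$ and raise it to the power $s/\sigma_p^0$. Together with $(3.7)$, this gives
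\[ \sum_Rm\,W^{-s}\rho^{-(s-\kappa_p)_+}\le\sum_Rm^{1-s/\sigma_p^0}<\infty\qquad(0\le s<\sigma_p^0). \tag{3.9}\]

\begin{lemma}
For all $\epsilon>0$ we have $\sum_{R:\,W\le\epsilon}m\lesssim\epsilon^\sigma(\ln(2+\epsilon^{-1}))^l$.
\end{lemma}

\begin{proof}
We may assume $\epsilon$ is small. Let $V$ be $Y$ or $Z$. It suffices to bound the integral of $m\,dX$ over the part of one subcone where $V\le C\epsilon$. Take the edges of the subcone as axes. The integral becomes a constant times
\[ \iint_{\{r_1,r_2\ge0:\ g_1r_1+g_2r_2\ge L\}}e^{-m_1r_1-m_2r_2}\,dr_1\,dr_2,\qquad L=-\ln(C\epsilon). \tag{3.10}\]
Here $g_i\ge0$, $m_i>0$ by $(3.7)$, and $m_i\ge\sigma g_i$ by $(3.8)$.

If $m_i>\sigma g_i$ for both $i$, then $(3.10)$ is $O(e^{-\sigma L})$. If equality holds for exactly one $i$, we get the same bound by integrating first in that variable.

If equality holds for both, then $(3.10)$ is comparable to $Le^{-\sigma L}$, and we must show that $l=1$. For large $L$ the same lower bound holds on any fixed translate of the subcone. Given $D$, choose a translate inside $\mathcal C$ that corresponds, under $(x,y)=(t,\delta)$, to a subset of $H\cap D$. There $m\,dX\sim d\nu$, and by $(3.4)$ the surface is within $O(V)$ of a fixed plane through the origin. Hence $l=1$.
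\end{proof}

\section{A key estimate}

Fix an arc, a small $t$, and $\delta=t^M$ with $M\ge1$. Evaluate $(3.4)$ at $(x,y)=(tu,\delta v)$ and divide its coordinates by $t$, $Y$ and $Z$ respectively. Call the result $\Psi(u,v)$. Put
\[ \varepsilon_2=\frac\delta Y,\qquad\varepsilon_3=\frac{(F-F_0)^*}{Z},\qquad\varepsilon=\max(\varepsilon_2,\varepsilon_3)\le1. \]
In this section starred functions are evaluated at $(t,\delta)$. Terms $O(\cdot)$ and $o(\cdot)$ obey the indicated bound together with each $(u,v)$ derivative, on the rectangle in $(3.1)$. By $(3.1)$ and $(3.3)$,
\[ \Psi_1=u,\qquad\Psi_2=\frac{K(tu)}Y+\varepsilon_2v+O(t\varepsilon_2),\qquad\Psi_3=\frac{F_0(tu)}Z+O(\varepsilon_3). \tag{4.1}\]
In particular $\Psi=O(1)$.

If $\varepsilon<1$, then $a$ and $b$ are finite, $Y=t^a$ and $Z=t^b$. There are then constants $c_2,c_3\ne0$ such that, as $t\to0$,
\[ \Psi=(u,\,c_2u^a,\,c_3u^b)+O(\varepsilon)+o(1). \]
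Since $a,b>1$ and $a\ne b$, for small $\varepsilon$ and $t$ this gives
\[ |\partial_u^2\Psi_2|\sim|\partial_u^2\Psi_3|\sim1,\qquad|\det(\Psi_u,\Psi_{uu},\Psi_{uuu})|\sim1. \tag{4.2}\]

Suppose next that the arc is that of one of our horns, that $(tu,\delta v)$ lies in the horn, and that $v\sim1$. Lemma 3.1 gives $\delta^2|F_{yy}|\sim G^*$. Also $|xF_1'(x)|\sim|F_1(x)|$, because $F_1(0)=0$. At such points, for any value of $\varepsilon$, we therefore have
\[ \frac{G^*}Z\lesssim|\partial_v^2\Psi_3|,\qquad\frac{(yF_1)^*}Z\lesssim|\partial_u\partial_v\Psi_3|+\frac{G^*}Z. \tag{4.3}\]

The next lemma explains the definition of $\fd$. We will use it for both the upper and the lower bounds.

\begin{lemma}
We have $\rho<1$ if and only if $\varepsilon<1$, and in that case $\varepsilon^{3/2}\le\rho\le\varepsilon$.

Suppose $\rho<1$ and put $\tau=\rho^{1/3}$. For a unit vector $\xi$, let $P=\xi\cdot\Psi$ and $P_0(u)=P(u,0)$. Fix $B\ge1$. Then the following hold, with constants that may depend on $B$.
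\begin{enumerate}
\item $P-P_0=O(\tau^2)$ and $P_{vv}=O(\tau^3)$.
\item $|P_v|\lesssim\tau^3$ wherever $|P_0''(u)|\le B\tau$.
\item Suppose $|\xi_2|,|\xi_3|\ge B^{-1}$, and $\varepsilon$ and $t$ are small in terms of $B$. At points where $(4.3)$ holds and $|P_0''(u)|\le B\tau$, we have
\[ |P_v|+\tau|P_{uv}|+|P_{vv}|\gtrsim\tau^3. \tag{4.4}\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ or $b$ is infinite, then $\rho=\varepsilon=1$. Otherwise $\varepsilon=\min(1,\varepsilon')$, where
\[ \varepsilon'=\max\big(\delta t^{-a},\ (F-F_0)^*t^{-b}\big). \]

\noindent{\bf Case 1.} $b<a$. By $(3.3)$, $(F-F_0)^*t^{-b}\le t\cdot\delta t^{-a}$. So $\varepsilon'=\delta t^{-a}$ and $\rho=\varepsilon$. When $\rho<1$, $(4.1)$ gives $P=P_0+\xi_2\rho v+O(t\rho)$. All the claims follow.

\medskip
\noindent{\bf Case 2.} $a<b$. Here $c=0$, so $K''=k''$. Put
\[ \rho_1=(yA)^*t^{-b},\qquad\rho_2=(yF_1)^*t^{-b},\qquad\rho_3=G^*t^{-b}. \]
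By $(1.7)$, $\rho=\min(1,\max(\rho_1,\rho_2^{3/2},\rho_3))$. The series $F_1-A=F_0''/k''$ has order $b-a$. Hence $\max(\delta t^{-a},\rho_2)=\max(\rho_1,\rho_2)$, and so $\varepsilon'=\max(\rho_1,\rho_2,\rho_3)$. This proves the first assertion.

Now let $\rho<1$. Then $\varepsilon\le\tau^2$, $P-P_0=O(\varepsilon)$ and $P_{vv}=O(\rho_3)$, which gives part 1. Next, we have
\begin{align*}
P_v&=\delta\big(\xi_2t^{-a}+\xi_3t^{-b}F_1(tu)\big)+O(\rho_3),\\
P_0''&=t^2\big(\xi_2t^{-a}k''(tu)+\xi_3t^{-b}F_0''(tu)\big).
\end{align*}
Eliminating $\xi_2$, we obtain
\[ P_v=\xi_3\,\delta t^{-b}A(tu)+\frac{\delta\,P_0''(u)}{t^2k''(tu)}+O(\rho_3). \tag{4.5}\]
The first term has absolute value comparable to $|\xi_3|\rho_1$. Where $|P_0''|\le B\tau$, the second is at most a constant times $\delta t^{-a}\tau\le\varepsilon\tau\le\tau^3$. This gives part 2.

For part 3, let $\Delta$ be the left side of $(4.4)$. Since $c=0$, we have $P_{vv}=\xi_3\partial_v^2\Psi_3$ and $P_{uv}=\xi_3\partial_u\partial_v\Psi_3$. So $(4.3)$ gives $\rho_3\lesssim\Delta$ and $\tau\rho_2\lesssim\Delta$. Then $(4.5)$ gives
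\[ \rho_1\lesssim\Delta+\varepsilon\tau\lesssim\Delta+\tau\rho_1. \]
For small $\tau$ it follows that $\rho_1\lesssim\Delta$. Finally $\rho_2^{3/2}\le\tau\rho_2$, so $\rho\lesssim\Delta$.
\end{proof}

We now decompose $\mu$. Choose $\varphi\in C_c^\infty((\frac12,2))$ with $\sum_{n\in\mathbb Z}\varphi(2^nu)=1$ for $u>0$. For the rectangle $R$ of $H$ with indices $(j,n)$, let $\mu_R$ be the part of $\mu$ cut out by $\varphi(2^jx)\varphi(2^ny/d(x))\psi_H$. If $D$ is small in terms of $j_0$, then $\mu=\sum_H\sum_R\mu_R$.

In the coordinates $(3.4)$, $\mu_R$ is $m$ times the image under $\operatorname{diag}(t,Y,Z)$ of a measure $\omega_R$ of the form
\[ \int g\,d\omega_R=\iint g(\Psi(u,v))\,\psi_R(u,v)\,du\,dv. \tag{4.6}\]
By section 3, the functions $\psi_R$ are bounded in $C^1$ and supported in $[\frac12,2]\times[C_1^{-1},C_1]$ for a fixed $C_1$. The bounds $(4.3)$ hold on their supports.

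\begin{theorem}
There are $c_0>0$, $0<\epsilon_0<1$ and $j_0$ such that for every rectangle $R$,
\[ |\widehat{\omega_R}(\xi)|\lesssim\min\big(1,\ |\xi|^{-\frac13},\ \rho^{-\frac16}|\xi|^{-\frac12}\big). \tag{4.7}\]
Moreover $|\widehat{\omega_R}(\xi)|\lesssim|\xi|^{-\frac12}$, unless
\[ \varepsilon<\epsilon_0\qquad\text{and}\qquad\min(|\xi_2|,|\xi_3|)>c_0|\xi|. \tag{4.8}\]
\end{theorem}

\begin{proof}
We choose first $c_0$, then $\epsilon_0$, then $j_0$. In particular we arrange that $(4.2)$ holds when $\varepsilon<\epsilon_0$. The bound $1$ is trivial. So write the frequency as $\Lambda\xi$ with $\Lambda\ge1$ and $|\xi|=1$, and let $P=\xi\cdot\Psi$.

\medskip
\noindent{\bf Case 1.} $\varepsilon\ge\epsilon_0$.

At a point of the support of $\psi_R$, put $\Delta=|\nabla P|+|\nabla^2P|+t$. By $(4.1)$, $P_{vv}$ and $P_{uv}$ differ from $\xi_3\partial_v^2\Psi_3$ and $\xi_3\partial_u\partial_v\Psi_3$ by $O(t)$. So $(4.3)$ gives $|\xi_3|\varepsilon_3\lesssim\Delta$. Since $P_v=\xi_2\varepsilon_2+O(t+|\xi_3|\varepsilon_3)$, we also get $|\xi_2|\varepsilon_2\lesssim\Delta$. As $\varepsilon\ge\epsilon_0$, one of $|\xi_2|$ and $|\xi_3|$ is $\lesssim\Delta$.

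Next,
\[ P_{uu}=\xi_2\frac{t^2K''(tu)}Y+\xi_3\frac{t^2F_0''(tu)}Z+O(t+|\xi_3|\varepsilon_3). \]
The first two terms have sizes $|\xi_2|t^a/Y$ and $|\xi_3|t^b/Z$. One of them is $\lesssim\Delta$, hence both are. But
\[ \max(\varepsilon_2,\,t^a/Y)=\max(\varepsilon_3,\,t^b/Z)=1, \]
so $|\xi_2|+|\xi_3|\lesssim\Delta$. Looking at $P_u$, we then get $|\xi_1|\lesssim\Delta$. Thus $\Delta\gtrsim1$. For large $j_0$ this means that $|\nabla P|+|\nabla^2P|\gtrsim1$, and Lemma 2.2 gives the bound $\Lambda^{-1/2}$.

\medskip
\noindent{\bf Case 2.} $\varepsilon<\epsilon_0$ and $\min(|\xi_2|,|\xi_3|)\le c_0$.

By $(4.2)$, $|\xi_2|+|\xi_3|\lesssim|P_{uu}|+c_0$. Hence $1\lesssim|P_u|+|P_{uu}|+c_0$. For small $c_0$, Lemma 2.2 again gives $\Lambda^{-1/2}$.

\medskip
\noindent{\bf Case 3.} $(4.8)$ holds.

By $(4.2)$, $|P_{uu}|+|P_{uuu}|\gtrsim1$. So for each $v$, including $v=0$, we can split $[\frac12,2]$ into boundedly many intervals on each of which one of these two terms is bounded below. Lemma 2.1 gives the bound $\Lambda^{-1/3}$.

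For the remaining bound let $\tau=\rho^{1/3}\le\epsilon_0^{1/3}$. The splitting at $v=0$ shows that
\[ J=\{u\in[\tfrac12,2]:|P_0''(u)|\le\tau\} \]
is a union of boundedly many intervals of length $\lesssim\tau$. Choose $\zeta\in C_c^\infty((-1,1))$ whose integer translates add up to $1$. Let $\mathcal N$ be the set of integers $n$ for which $J$ meets $[\tau(n-1),\tau(n+1)]$. This set has boundedly many elements.

The function $(1-\sum_{n\in\mathcal N}\zeta(u/\tau-n))\psi_R$ has uniformly bounded variation in $u$, and it vanishes for $u\in J$. Off $J$ we have $|P_{uu}|\ge\tau/2$, by part 1 of Lemma 4.1. So by Lemma 2.1, this part of $\psi_R$ contributes $\lesssim(\Lambda\tau)^{-1/2}=\rho^{-1/6}\Lambda^{-1/2}$.

For $n\in\mathcal N$, substitute $u=\tau(n+s)$ and put
\[ Q(s,v)=\tau^{-3}P(\tau(n+s),v),\qquad|s|<2. \]
On this range $|P_0''|\lesssim\tau$. By part 1 of Lemma 4.1, the functions
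\[ Q_{ss}=\tau^{-1}P_{uu},\qquad Q_{sv}=\tau^{-2}P_{uv},\qquad Q_{vv}=\tau^{-3}P_{vv} \]
are bounded, and so are their first derivatives in $(s,v)$. By $(4.4)$, $|Q_v|+|Q_{sv}|+|Q_{vv}|\gtrsim1$ on the support of the amplitude $\zeta(s)\psi_R(\tau(n+s),v)$. This amplitude is bounded in $C^1$. By Lemma 2.2, the term contributes $\lesssim\tau(\Lambda\tau^3)^{-1/2}=\rho^{-1/6}\Lambda^{-1/2}$.
\end{proof}

\section{The proof of Theorem 1.1}

For part 1, it suffices to add up $|\widehat{\mu_R}(\lambda)|$ over the rectangles of one horn. We have
\[ \widehat{\mu_R}(\lambda)=m\,\widehat{\omega_R}(\xi),\qquad\xi=(t\lambda_1,Y\lambda_2,Z\lambda_3),\qquad|\xi|\ge W|\lambda|. \tag{5.1}\]
Recall that $\kappa_2=\frac13$ and $\sigma\le\sigma_2^0$.

By $(4.7)$, $|\widehat{\mu_R}(\lambda)|\lesssim mW^{-1/2}\rho^{-1/6}|\lambda|^{-1/2}$. If $\sigma>\frac12$, then $(3.9)$ with $s=\frac12$ gives $(1.10c)$. If $\sigma=\frac12$, then $(3.7)$ and $(3.8)$ give
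\[ |\widehat{\mu_R}(\lambda)|\lesssim\min(2^{-c_1(j+n)},|\lambda|^{-\frac12}). \]
Summing over $j$ and $n$ gives $(1.10b)$.

Now let $\sigma<\frac12$, and fix $\lambda$. By Theorem 4.2 and Lemma 3.2, the rectangles for which $(4.8)$ fails contribute at most a constant times
\[ \sum_Rm\min\big(1,(W|\lambda|)^{-\frac12}\big)\lesssim\sum_{i\ge0}2^{-\frac i2}\sum_{R:\,W\le2^i/|\lambda|}m\lesssim|\lambda|^{-\sigma}(\ln|\lambda|)^l. \]

If $(4.8)$ holds, then $t^a|\lambda_2|\sim t^b|\lambda_3|\ne0$. Since $a\ne b$, this allows only boundedly many values of $t$. Fix one of them. For the corresponding rectangles $W=t^{\max(a,b)}$ is fixed, and it remains to sum over $\delta$.

\medskip
\noindent{\bf Case 1.} $\sigma\le\frac13$. Let $\epsilon=\max(W,|\lambda|^{-1})$. The first two bounds in $(4.7)$ and Lemma 3.2 bound the sum by a constant times
\[ (\epsilon|\lambda|)^{-\frac13}\,\epsilon^\sigma(\ln|\lambda|)^l\le|\lambda|^{-\sigma}(\ln|\lambda|)^l. \]

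\noindent{\bf Case 2.} $\frac13<\sigma<\frac12$. By $(3.8)$, $m\le W^\sigma\rho^{\sigma-1/3}$. The last two bounds in $(4.7)$ then give
\[ |\widehat{\mu_R}(\lambda)|\lesssim|\lambda|^{-\sigma}\min\big((W\rho|\lambda|)^{\sigma-\frac13},\ (W\rho|\lambda|)^{\sigma-\frac12}\big). \]
Where $\fd$ is positive, its slope as a function of $M$ is at least $1$. So $\rho$ decreases by a factor of at least $2$ when $\delta$ is halved. The two exponents in the minimum have opposite signs, so the sum over $\delta$ is $O(|\lambda|^{-\sigma})$. This proves $(1.10a)$.

\medskip
We turn to part 2. A bound $|\hat\mu(\lambda)|\lesssim|\lambda|^{-s}$ implies that $T$ maps $L^2$ to $L^2_s$. So the first claim follows from the case $p=2$ of part 2 of Theorem 1.2, which is proved in the next section.

For the second claim we use Esseen's inequality [E]. If $\mu'$ is a finite positive measure, $\mathbf n$ is a unit vector and $s_0\in\R$, then
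\[ \mu'(\{z:|\mathbf n\cdot z-s_0|\le\epsilon\})\le C\epsilon\int_{|r|\le1/\epsilon}|\widehat{\mu'}(r\mathbf n)|\,dr. \tag{5.2}\]
This follows by majorizing the characteristic function of $[-1,1]$ by a multiple of the Fej\'er kernel. Suppose that $\hat\mu(\lambda)=o(|\lambda|^{-\sigma}\ln|\lambda|)$ with $\sigma<1$. By $(5.2)$, slabs of width $\epsilon$ have $\mu$ measure $o(\epsilon^\sigma|\ln\epsilon|)$. Since $\alpha$ is bounded below near the origin, it follows that $l=0$.

\section{The proof of Theorem 1.2}

The spaces $L^p$ and $L^{p'}$ have the same Fourier multipliers, so we only consider $L^p$. We may assume $s>0$.

\medskip
\noindent{\bf Proof of part 1.} Let $T_{R,i}$, $i\ge0$, be convolution with $\omega_R$ composed with the $i$th inhomogeneous Littlewood--Paley projection. These operators are uniformly bounded on $L^\infty$. By $(4.7)$,
\[ \|T_{R,i}\|_{L^2\to L^2}\lesssim\min\big(2^{-\frac i3},\ \rho^{-\frac16}2^{-\frac i2}\big). \tag{6.1}\]
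We claim that for every $\epsilon>0$, uniformly in $R$,
\[ \|T_{R,i}\|_{L^4\to L^4}\lesssim2^{-i(\frac14-\epsilon)}. \tag{6.2}\]
If $R$ falls under Case 1 of Theorem 4.2, the $L^2$ norm is $O(2^{-i/2})$, and we interpolate with $L^\infty$. Otherwise $(4.2)$ holds, so the curves $u\mapsto\Psi(u,v)$ satisfy the hypotheses of Corollary 2.4 with a uniform $B$. We apply the corollary with density $\psi_R(\cdot,v)$ and integrate in $v$.

For $2\le p\le4$, interpolating $(6.1)$ with $(6.2)$ gives
\[ \|T_{R,i}\|_{L^p\to L^p}\lesssim2^{i\epsilon}\min\big(2^{-i\kappa_p},\ \rho^{\kappa_p-\frac1p}2^{-\frac ip}\big). \]
For $p\ge4$ we have $\kappa_p\ge\frac1p$, and interpolating $(6.2)$ with $L^\infty$ gives the bound $2^{i\epsilon-i/p}$. Taking geometric means where needed, we obtain in both ranges
\[ \|T_{R,i}\|_{L^p\to L^p}\lesssim2^{-i(s_1-\epsilon)}\rho^{-(s_1-\kappa_p)_+}\qquad(0<s_1\le\tfrac1p). \tag{6.3}\]
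Choose $s<s_1<\min(\sigma_p^0,\frac1p)$ and $\epsilon<s_1-s$. Summing over $i$ gives
\[ \|g*\omega_R\|_{L^p_s}\lesssim\rho^{-(s_1-\kappa_p)_+}\|g\|_p. \]

Now we undo the dilation. The $L^p_s$ norm is equivalent to $\|g\|_p+\sum_{j=1}^3\||\partial_j|^sg\|_p$, and each of $t,Y,Z$ is at least $W$. Hence
\[ \|g*\mu_R\|_{L^p_s}\lesssim m\,W^{-s_1}\rho^{-(s_1-\kappa_p)_+}\|g\|_p. \tag{6.4}\]
By $(3.9)$ this is summable over $R$. So $T$ maps $L^p$ to $L^p_s$ for all $s<\min(\sigma_p^0,\frac1p)$. Since $\sigma_p\le\sigma_p^0$, part 1 follows.

\medskip
\noindent{\bf Proof of part 2.} We use a necessary condition involving many slabs at once. It extends to positive measures the necessary conditions for curves in [OSm] and [BeGuHSe]. The use of wave packets with random signs is standard in such examples. Inequality $(5.2)$ takes the place of stationary phase. Write points of $\R^3$ as $z=(z_1,z')$.

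\begin{lemma}
Let $\mu$ be a finite positive measure with compact support, let $2\le p<\infty$, and let $0<s<1$. Suppose convolution with $\mu$ is bounded from $L^p$ to $L^p_s$. Let $I_1,\dots,I_N$ be disjoint intervals of equal length, let $s_j\in\R$, and let $\mathbf n_j$ be unit vectors with $|\mathbf n_j'|\ge B^{-1}$. Then for all $\epsilon>0$,
\[ \sum_{j=1}^N\mu(\{z:z_1\in I_j,\ |\mathbf n_j\cdot z-s_j|\le\epsilon\})\le CN^{\frac12+\frac1p}\epsilon^s, \tag{6.5}\]
where $C$ depends only on $\mu$, $p$, $s$ and $B$.
\end{lemma}

\begin{proof}
Let $L$ be the common length of the intervals, and let $a_j$ be the $j$th term in $(6.5)$. Let $\mathcal J$ be the operator with multiplier $(1+|\xi'|^2)^{-s/2}$. By the Marcinkiewicz multiplier theorem, $(1+|\xi'|^2)^{s/2}(1+|\xi|^2)^{-s/2}$ is an $L^p$ multiplier. So $\|g*\mu\|_p\lesssim\|\mathcal Jg\|_p$.

Fix $\varphi_0\in C_c^\infty(\R^2)$ equal to $1$ on a large ball. For $r\in\R$ put
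\[ g_j(z)=e^{ir\mathbf n_j\cdot z}\,\chi_{3I_j}(-z_1)\,\varphi_0(z'), \]
where $3I_j$ is the concentric triple of $I_j$. The Hausdorff--Young inequality in $z'$ gives $\|\mathcal Jg_j\|_p\lesssim L^{1/p}|r|^{-s}$. Since $\mathcal J$ acts only in $z'$, the supports of the $\mathcal Jg_j$ have bounded overlap. Applying Khintchine's inequality to $\sum\pm g_j*\mu$, we get
\[ \Big\|\Big(\sum_j|g_j*\mu|^2\Big)^{\frac12}\Big\|_p\lesssim(NL)^{\frac1p}|r|^{-s}. \tag{6.6}\]

Let $U=\{|z_1|<L,\ |z'|<1\}$. For $z\in U$ we have $|g_j*\mu(z)|=|\widehat{\mu_{j,z}}(r\mathbf n_j)|$. Here $\mu_{j,z}$ is the restriction of $\mu$ to $(z_1+3I_j)\times\R^2$, a set containing $I_j\times\R^2$. By $(5.2)$,
\[ a_j\lesssim\epsilon\int_{|r|\le1/\epsilon}|g_j*\mu(z)|\,dr\qquad(z\in U). \]
Take the $L^p(U;\ell^2)$ norm, and use Minkowski's inequality and $(6.6)$. This gives
\[ L^{\frac1p}\Big(\sum_ja_j^2\Big)^{\frac12}\lesssim(NL)^{\frac1p}\epsilon^s. \]
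The Cauchy--Schwarz inequality now gives $(6.5)$.
\end{proof}

Suppose $T$ maps $L^p$ to $L^p_s$, with $\alpha$ as in part 2. Fix any cusp $(k,M)$ and use the coordinates $(3.4)$. For small $t$, $\alpha$ is bounded below on $\Omega_t$. The part of $S$ above $\Omega_t$ lies in $\{|z_2|\lesssim Y\}$ and in $\{|z_3|\lesssim Z\}$. So Lemma 6.1 with $N=1$ gives $\nu(\Omega_t)\lesssim W^s$. That is,
\[ \fm\ge s\fw. \tag{6.7}\]

Now suppose $\fd>0$. By Lemma 4.1, $\varepsilon\le\rho^{2/3}\to0$ as $t\to0$, so $(4.2)$ holds for small $t$. Let $\tau=\rho^{1/3}$. Divide $(1,2)$ into $N=\lceil\tau^{-1}\rceil$ equal intervals, with centers $u_j$. For each $j$, choose a unit vector $\xi$ such that $P=\xi\cdot\Psi$ satisfies $P_0'(u_j)=P_0''(u_j)=0$.

The second equation and $(4.2)$ give $|\xi_2|\sim|\xi_3|$. The first gives $|\xi_1|\lesssim|\xi_2|+|\xi_3|$. So $|\xi_2|\sim|\xi_3|\sim1$.

For $|u-u_j|\le\tau$, Taylor's theorem gives $|P_0''(u)|\lesssim\tau$ and $|P_0(u)-P_0(u_j)|\lesssim\tau^3$. By part 2 of Lemma 4.1,
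\[ |P(u,v)-P_0(u_j)|\lesssim\rho\qquad(|u-u_j|\le\tau,\ |v|\le1). \]
At the corresponding point $z$ of $S$ we have $P=\lambda\cdot z$, where $\lambda=(\xi_1/t,\xi_2/Y,\xi_3/Z)$. Also $|\lambda|\sim|\lambda'|\sim W^{-1}$. So the $j$th piece lies in a slab of width $O(W\rho)$ whose normal is allowed in Lemma 6.1. Since $\frac13(\frac12+\frac1p)=\kappa_p$, the lemma gives $\nu(\Omega_t)\lesssim\rho^{-\kappa_p}(W\rho)^s$. That is,
\[ \fm+\kappa_p\fd\ge s(\fw+\fd). \tag{6.8}\]
When $\fd=0$, this is just $(6.7)$. So $(6.7)$ and $(6.8)$ hold for every cusp, and $s\le\sigma_p$. This proves part 2.

\medskip
Finally, we proved boundedness for all $s<\min(\sigma_p^0,\frac1p)$. Applying part 2 with one admissible $\alpha$ gives $\min(\sigma_p^0,\frac1p)\le\sigma_p$. Since $\sigma_p\le\sigma_p^0$, this proves $(1.9)$.

\section{The proof of Theorem 1.3}

\noindent{\bf Proof of part 1.} On each horn $|F|\sim F^*$, so $|f|\gtrsim W$ on each rectangle. Lemma 3.2 therefore gives $\nu(D\cap\{|f|<\epsilon\})\lesssim\epsilon^\sigma|\ln\epsilon|$ for small $\epsilon$. Hence $\sigma_p\le\sigma\le\eta$.

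For the lower bound, take a cusp with $\fm<\infty$. H\"older's inequality gives $\fm\ge\theta(1+M)$. Since $|f|\lesssim t^{o_M(F)}$ on $\Omega_t$, $(1.3)$ gives $\fm\ge\eta\,o_M(F)$. So $\fm/\fw\ge\min(\eta,\theta)$.

It remains to treat the second quotient in $(1.8)$ when $\fd>0$. In that case Lemma 4.1 gives $Y=t^a$ and $Z=t^b$. If $b<a$, then $\fw+\fd=M$, and the quotient is at least $\theta$.

If $a<b$, then $\fw=b=o_M(F)\le\fm/\eta$. The inequality $\rho\ge\varepsilon^{3/2}\ge(\delta t^{-a})^{3/2}$ gives
\[ \fd\le\tfrac32(M-a). \tag{7.1}\]
So $u=\fd/\fm$ lies in $[0,\frac3{2\theta}]$, and
\[ \frac{\fm+\kappa_p\fd}{\fw+\fd}\ge\frac{1+\kappa_pu}{\eta^{-1}+u}. \]
The right side is monotone in $u$. Its values at the two endpoints are $\eta$ and $\eta\frac{2\theta+3\kappa_p}{2\theta+3\eta}$. This proves $(1.11)$.

If $\eta\le\frac13$ and $\theta>\eta$, then $(1.11)$ gives $\sigma=\eta$. Any plane through the origin other than $z=0$ is transverse to $S$ there. So its $\epsilon$-neighborhood cuts out a subset of a small disk with area $O(\epsilon)$, and hence with $\nu$ measure $O(\epsilon^\theta)$. Thus only the plane $z=0$ can make $l=1$, and $l=l_0$.

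\medskip
\noindent{\bf Proof of part 2.} For integers $n\ge1$ and $N\ge3$, and for $\gamma>-N-1$, let
\[ f=x^n(y-x^2)+\frac{2x^{n+2}}{(n+1)(n+2)},\qquad E=\{x>0,\ x^2<y<x^2+x^N\},\qquad w=|x|^\gamma\chi_E. \tag{7.2}\]
On $E$ we have $f\sim x^{n+2}$, so $\eta=\frac{N+1+\gamma}{n+2}$. For the arc $k=x^2$ we have $a=2$, $b=n+2$, $F_1=x^n$ and $A=G=0$. So the cusp $(x^2,N)$ has
\[ \fm=\eta(n+2),\qquad\fw=n+2,\qquad\fd=\tfrac32(N-2). \]

Given $\eta$, $r$ and a large $n$, let $N$ be the largest integer with $\theta(N+1)<\eta(n+2)$. Let $\gamma=\eta(n+2)-N-1$. Then $\gamma>-(N+1)/r$, so $w\in L^r$ near the origin. As $n\to\infty$ we have $N/n\to\eta/\theta$, and therefore
\[ \frac{\fm+\kappa_p\fd}{\fw+\fd}\longrightarrow\eta\,\frac{2\theta+3\kappa_p}{2\theta+3\eta}. \]

Since always $\sigma_p\le\eta$, it remains to approach the value $\theta$ when $\theta<\eta$. For $\theta'>\theta$ take
\[ f=x^2+y^2,\qquad w=|y|^{\theta'-1}(x^2+y^2)^{\eta-\frac{1+\theta'}2}. \]
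In polar coordinates one sees that $(1.3)$ holds with the given $\eta$, and that $w\in L^r$ near the origin. For $k=0$ and $M\ge2$ we have $\fw=M$ and $\fm=\theta'(M-1)+2\eta$. Letting $M\to\infty$ gives $\sigma_p\le\theta'$. Letting $\theta'\to\theta$ completes the proof.

\medskip
\noindent{\bf The values in section 1.4.} Example 1 is $(7.2)$ with $n=6$, $N=3$ and $\gamma=0$. Lemma 3.1 produces two horns in $E$, one along each boundary curve. Both have $M_0=3$, $a=2$, $\fw=8$ and $\fm_H=1+M$. By $(7.1)$, both have $\fd\le\frac32(M-2)$, with equality for the arc $y=x^2$. So the infimum in $(3.6)$ is attained on this arc at $M=3$, and $\sigma_p^0=\frac{8+3\kappa_p}{19}$. By $(1.9)$, $\sigma=\frac9{19}$.

In Example 2 there are again two horns. Both have $M_0=a=\fw=3$, $b=2$ and $\fd=M-3$. The smaller value of $\fm_H$ is $1+\gamma+\beta M$, on the arc $y=x^3$. Hence $\sigma_p^0=\beta+\min(\frac{1+\gamma}3,\kappa_p)=\beta+\kappa_p$.

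\section{References}

\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[BaGuZhZo] S. Basu, S. Guo, R. Zhang, P. Zorin-Kranich, {\it A stationary set method for estimating oscillatory integrals}, J. Eur. Math. Soc. {\bf 28} (2026), no. 5, 2067--2100.

[BeGuHSe] D. Beltran, S. Guo, J. Hickman, A. Seeger, {\it Sobolev improving for averages over curves in $\R^4$}, Adv. Math. {\bf 393} (2021), 108089.

[BoD] J. Bourgain, C. Demeter, {\it The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) {\bf 182} (2015), 351--389.

[E] C.-G. Esseen, {\it On the Kolmogorov--Rogozin inequality for the concentration function}, Z. Wahrsch. Verw. Gebiete {\bf 5} (1966), 210--216.

[G1] M. Greenblatt, {\it Fourier decay and $L^p$ Sobolev smoothing for weighted hypersurface measures in $\R^3$}, arXiv:2606.30446.

[G2] M. Greenblatt, {\it Uniform bounds for Fourier transforms of surface measures in $\R^3$ with nonsmooth density}, Trans. Amer. Math. Soc. {\bf 368} (2016), no. 9, 6601--6625.

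[G3] M. Greenblatt, {\it Fourier transforms of irregular mixed homogeneous hypersurface measures}, Math. Nachr. {\bf 291} (2018), no. 7, 1075--1087.

[G4] M. Greenblatt, {\it Smooth and singular maximal averages over 2D hypersurfaces and associated Radon transforms}, Adv. Math. {\bf 377} (2021), 107465.

[G5] M. Greenblatt, {\it Hyperplane integrability conditions and smoothing for Radon transforms}, arXiv:1910.09107.

[G6] M. Greenblatt, {\it Hessian determinants and averaging operators over surfaces in $\R^3$}, arXiv:2112.01461.

[IM] I. Ikromov, D. M\"uller, {\it Uniform estimates for the Fourier transform of surface-carried measures in $\R^3$ and an application to Fourier restriction}, J. Fourier Anal. Appl. {\bf 17} (2011), no. 6, 1292--1332.

[K1] V. N. Karpushkin, {\it A theorem concerning uniform estimates of oscillatory integrals when the phase is a function of two variables}, J. Soviet Math. {\bf 35} (1986), 2809--2826.

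[K2] V. N. Karpushkin, {\it Uniform estimates of oscillatory integrals with parabolic or hyperbolic phases}, J. Soviet Math. {\bf 33} (1986), 1159--1188.

[KoLO] H. Ko, S. Lee, S. Oh, {\it Sharp smoothing properties of averages over curves}, Forum Math. Pi {\bf 11} (2023), e4.

[OSm] D. Oberlin, H. Smith, {\it A Bessel function multiplier}, Proc. Amer. Math. Soc. {\bf 127} (1999), 2911--2915.

[PS] D. H. Phong, E. M. Stein, {\it The Newton polyhedron and oscillatory integral operators}, Acta Math. {\bf 179} (1997), 107--152.

[PrSe] M. Pramanik, A. Seeger, {\it $L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. {\bf 129} (2007), 61--103; arXiv:math/0501165.

[PrY] M. Pramanik, C. W. Yang, {\it Decay estimates for weighted oscillatory integrals in $\R^2$}, Indiana Univ. Math. J. {\bf 53} (2004), 613--645.

[S] E. M. Stein, {\it Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, Princeton, NJ, 1993.

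[V] A. N. Varchenko, {\it Newton polyhedra and estimation of oscillating integrals}, Functional Anal. Appl. {\bf 10} (1976), no. 3, 175--196.

\end{document}
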